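\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\h}{\hbar}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VS}{{\cal V}_S}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\DY}{\widehat{DY(\mathfrak{sl}_2)}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\res}{res}

\title{\bf A Short Proof of the Zamolodchikov--Faddeev Relations\\ for the Yangian Double at Level One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoroshkin, Lebedev and Pakuliak bosonized the intertwining operators of the level one modules of $\DY$ and showed that they obey the Zamolodchikov--Faddeev relations of the $SU(2)$-invariant Thirring model. We give a simpler proof. Commutators with two generators split a product of two such operators into a triplet and a singlet, each a scalar multiple of an operator symmetric in the spectral parameters. The exchange relations are read off from the two scalars, and all the inversion relations come from one residue. The argument works for every nonzero value of the deformation parameter, on an explicit invariant domain, and it also gives Miki's formulas for the $L$-operators.
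\end{abstract}

\section{Introduction}

Drinfeld's Yangian \cite{D} and its quantum double \cite{KT} describe the symmetry of rational integrable models, among them the $SU(2)$-invariant Thirring model \cite{S}. Khoroshkin \cite{K} extended the double by a central element and a derivation, and built two modules of level one from a free boson. This allows one to treat a massive field theory in the way the XXZ chain was treated in \cite{XXZ,JM}, where physical quantities are expressed through intertwining operators. An earlier free field approach to the Thirring model, which uses an ultraviolet cutoff, is due to Lukyanov \cite{L}.

The intertwining operators were studied by Khoroshkin, Lebedev and Pakuliak \cite{KLP1}. Their main result is a free field formula for these operators, together with their Zamolodchikov--Faddeev and inversion relations (Propositions 1 and 2 below). They also recovered the $L$-operators by the method of Miki \cite{M} (Proposition 3). Parallel constructions were given by Iohara and Kohno \cite{IK} for $\mathfrak{gl}_2$, by Iohara \cite{I} in higher rank, and by Konno \cite{Ko} at other levels.

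In \cite{KLP1} the relations are checked component by component after the currents have been inserted, and the inversion formulas need separate computations. The standard treatment of related algebras is similar and compares symmetrized integrands of multiple integrals, see \cite{AJMP}. For quantum affine algebras one can instead combine uniqueness of the intertwiners with the $q$-KZ equation \cite{FR,XXZ}. That route is not directly available here, since the defining equations have more than one solution \cite[Section 4]{KLP1}.

Our proof starts from the product of two lowest components, which is a single exponential. Commutators with $f_0$ give the symmetric components of the product, and one commutator with $f_1$ gives the antisymmetric component. The result is the closed formula (\ref{triplet})--(\ref{singlet}). It contains the exchange relation and, after one residue is taken, the inversion relations. Type II is obtained by reading the same argument from right to left. No multiple integral is needed.

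The bosonization formulas and normal ordering rules are those of \cite{K,KLP1}. The last identity in (\ref{rules}), and the use of products of free fields at different points as vectors, occur in \cite{KLP2}. That one extremal component controls an intertwiner is a familiar principle \cite{JM}, and the Yangian generators of degrees zero and one were applied to products of spinon fields in \cite{BPS,BLS}. What we add is the closed formula for the product, which we have not found in the literature, and a domain on which each step is an identity of operators. From \cite{K} we take the algebra, its level one modules and, for Proposition 3 only, the Gauss form of the $L$-operators. No result of \cite{KLP1} is assumed.

Sections 2 and 3 describe the algebra and the modules. The intertwining property is proved in Section 4, the commutation relations in Section 5, and Miki's formulas in Section 6. The elementary properties of the domain are checked in the Appendix.

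\section{The Centrally Extended Double}

Fix $\h\in\CC\setminus\{0\}$ and a square root of $2\h$. The algebra $\DY$ of \cite{K} has a central generator $c$, a generator $d$ whose commutator with a current is its derivative, and generators $e_k,f_k,h_k$ $(k\in\ZZ)$. Put
$$
e^+(u)=\sum_{k\ge0}e_ku^{-k-1},\qquad e^-(u)=-\sum_{k<0}e_ku^{-k-1},\qquad e(u)=e^+(u)-e^-(u),
$$
and form $f^\pm(u)$, $f(u)$ and $(h^\pm(u)-1)/\h$ in the same way. In formulas containing $\pm$ we write
$$
\theta=\h\ \ \text{for the upper sign},\qquad \theta=0\ \ \text{for the lower sign}.
$$
Rational functions of $u$ are expanded at $\infty$ for the upper sign and at $0$ for the lower one.

The elements $e_0,f_0,h_0$ span a copy of $\sltwo$. Of the other defining relations we need only
\begin{gather*}
\h\,[e(u_1),f(u_2)]=\delta(u_1-u_2-\h c)\,h^+(u_1)-\delta(u_1-u_2)\,h^-(u_2),\\
[e_{k+1},e_l]-[e_k,e_{l+1}]=\h\{e_k,e_l\},\qquad
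[f_{k+1},f_l]-[f_k,f_{l+1}]=-\h\{f_k,f_l\}.
\end{gather*}
Introduce two derivations,
$$
DA=[A,f_0],\qquad \bar DA=[e_0,A].
$$
Take the residue of the first relation in either variable. Sum the other two over $k,l\ge0$, or over $k,l<0$, with $k+l$ fixed; these sums telescope. We get
\begin{align}
\h\,De^\pm(u)&=h^\pm(u)-1, & \h\,\bar Df^\pm(u)&=h^\pm(u+\theta c)-1,\label{De}\\
Df^\pm(u)&=-\h f^\pm(u)^2, & \bar De^\pm(u)&=-\h\, e^\pm(u)^2.\label{Df}
\end{align}

The elements $c,d$ are primitive. With $u'=u-\theta\,c\ot1$ and $u''=u+\theta\,1\ot c$, the comultiplication of the currents is\footnote{In \cite{K,KLP1} the second tensor factor of the last sum is printed with $u$ in place of $u''$. The shift follows from the definition of $\Delta$ and the change of variables in \cite[Section 3]{K}, and also from the matrix comultiplication of $L^+$ given in both papers. It matters only for type II.}
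\begin{align*}
\Delta e^\pm(u)&=e^\pm(u)\ot1+\sum_{k\ge0}(-\h^2)^kf^\pm(u'+\h)^kh^\pm(u)\ot e^\pm(u')^{k+1},\\
\Delta f^\pm(u)&=1\ot f^\pm(u)+\sum_{k\ge0}(-\h^2)^kf^\pm(u'')^{k+1}\ot h^\pm(u'')\,e^\pm(u''+\h)^k.
\end{align*}
By (\ref{De}) these formulas determine $\Delta h^\pm(u)$.

Throughout, $w=u-z$. The evaluation module $W_z$ has basis $v_+,v_-$, with $c=0$, $d=-\partial_z$ and
$$
e^\pm(u)=\frac1w\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f^\pm(u)=\frac1w\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
h^\pm(u)=1+\frac\h w\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Let $U$ be a module with $c=1$, and abbreviate $e^\pm(u),f^\pm(u),h^\pm(u)$ to $e,f,h$. On $U\ot W_z$ the sums above terminate and give
\begin{equation}\label{matrices}
\Delta e=\begin{pmatrix}e&\frac1{w-\theta}\,h\\[3pt]0&e\end{pmatrix},\qquad
\Delta f=\begin{pmatrix}\frac{w+\h}{w}f&-\frac{\h^2}{w}f^2\\[3pt]\frac1w&\frac{w-\h}{w}f\end{pmatrix}.
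\end{equation}
On $W_z\ot U$ they give the transposes of these matrices, with $e$ and $f$ interchanged on both sides and with $h^\pm(u)/(w-\theta)$ replaced by $h^\pm(u+\theta)/(w+\theta)$.

\section{Free Field Modules of Level One}

Let $[a_n,a_m]=n\delta_{n+m,0}$ and $[p,a_0]=2$. The completed Fock spaces are
$$
V_i=\bigoplus_{m\in i+2\ZZ}\CC[[a_{-1},a_{-2},\dots]]\,e^{ma_0/2},\qquad i=0,1,
$$
with $p=m$ on the $m$-th summand. Write $|i\rangle=e^{ia_0/2}$ and
$$
\phi_-(x)=\exp\Big(\sum_{n\ge1}\frac{a_{-n}}nx^n\Big)e^{a_0/2},\qquad
\phi_+(u)=\exp\Big(\sum_{n\ge1}\frac{a_n}nu^{-n}\Big)u^{-p}.
$$
By \cite[Section 5]{K}, the formulas
\begin{align*}
e(u)&=\phi_-(u-\h)\phi_-(u)\phi_+(u)^{-1},& h^+(u)&=\phi_+(u-\h)\phi_+(u)^{-1},\\
f(u)&=\phi_-(u+\h)^{-1}\phi_-(u)^{-1}\phi_+(u),& h^-(u)&=\phi_-(u-\h)\phi_-(u+\h)^{-1},
\end{align*}
together with $[d,\phi_\pm(u)]=\partial_u\phi_\pm(u)$ and $d|0\rangle=0$, make $V_0$ and $V_1$ modules with $c=1$ and $h_0=p$.

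The intertwining operators involve one more field and one scalar function:
\begin{equation}\label{eta}
\eta(z)=\lim_{K\to\infty}(2\h K)^{-p/2}\prod_{k=0}^K\frac{\phi_+(z-2k\h)}{\phi_+(z-\h-2k\h)},\qquad
\gamma(x)=(2\h)^{1/2}\,\frac{\Gamma\big(\frac12+\frac x{2\h}\big)}{\Gamma\big(\frac x{2\h}\big)}.
\end{equation}
Note that
\begin{equation}\label{gamma}
\gamma(x)\gamma(x+\h)=x,\qquad\gamma(0)=0,\qquad g:=\gamma(\h)=\sqrt{2\h/\pi}.
\end{equation}

The field $\eta(z)$ cannot be applied to every formal series; for instance, it is singular on $\phi_-(z)|0\rangle$. We therefore specify a domain. Limits, derivatives and residues of vectors are taken coefficientwise. Consider the vectors
$$
\xi(x)=\phi_-(x_1)^{n_1}\cdots\phi_-(x_m)^{n_m}|0\rangle,\qquad m\ge0,\quad n_j=\pm1.
$$
Let $S\subset\CC$ be any finite union of cosets of $\h\ZZ$ that contains $\h\ZZ$. Define $\VS$ as the span of all the partial derivatives $\partial_x^\alpha\xi(x)$, $|\alpha|\ge0$, at points $x\in S^m$.

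\medskip\noindent
{\bf Lemma.} {\it
{\rm(a)} $\VS$ contains the uncompleted Fock spaces.

{\rm(b)} For $v\in\VS$, the series $\phi_+(u)^{\pm1}v$ are expansions of rational functions with poles in $S$. For $z\notin S$, the limit $\eta(z)$ is an invertible operator on $\VS$, holomorphic in $z$. The fields $\phi_+$ and $\eta$ commute among themselves, and
\begin{equation}\label{rules}
\phi_+(u)\phi_-(x)=\frac{\phi_-(x)\phi_+(u)}{u-x},\quad
\eta(z)\phi_-(x)=\frac{\phi_-(x)\eta(z)}{\gamma(x-z)},\quad
\eta(z)\eta(z-\h)=(-1)^p\phi_+(z).
\end{equation}

{\rm(c)} $\VS$ is stable under all the generators, and these preserve holomorphic dependence on parameters. If $A$ is a normally ordered product of fields $\phi_-^{\pm1}$, $\eta^{\pm1}$ at points outside $S$, then on $\VS$
\begin{equation}\label{res}
Af_k=\sum_{s\in S}\res_{u=s}u^kAf(u),\qquad
f_kA=\sum_{s\in\CC}\res_{u=s}u^kf(u)A,
\end{equation}
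and the same holds for $e_k$.

{\rm(d)} Every vector of $\VS$ lies in a finite dimensional $\sltwo$-submodule.}

\medskip
The proof is in the Appendix. Normal ordering places all the $\phi_-$ on the left. By (b), $\no{Af(u)}v$ and $\no{Ae(u)}v$ have no poles outside $S$. From now on, identities are understood on $\VS$ for arbitrary $S$, with spectral parameters outside $S$. A field at the point $z$ maps $\VS$ into ${\cal V}_{S\cup(z+\h\ZZ)}$, so such identities can also be used inside longer products.

\section{Intertwining Operators}

We consider operators of type I and type II, which on the domains just described map
$$
\Phi:V_i\to V_{1-i}\ot W_z,\quad \Phi^*:V_i\ot W_z\to V_{1-i};\qquad
\Psi:V_i\to W_z\ot V_{1-i},\quad \Psi^*:W_z\ot V_i\to V_{1-i}.
$$
In the basis $v_+,v_-$, the operators $\Phi,\Psi$ are columns and $\Phi^*,\Psi^*$ are rows. They are intertwining if for every generator $x$
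$$
\Phi\,x=\Delta(x)\Phi,\qquad x\,\Phi^*=\Phi^*\Delta(x),\qquad
\Psi\,x=\Delta(x)\Psi,\qquad x\,\Psi^*=\Psi^*\Delta(x).
$$
For $x=d$ this means that $[d,\cdot\,]$ acts on each component as $\partial_z$.

\medskip\noindent
{\bf Proposition 1} \cite{KLP1}. {\it The following operators are intertwining:
\begin{align*}
\Phi_-(z)&=\phi_-(z+\h)\eta(z)^{-1},&\Phi_+(z)&=D\Phi_-(z),&
\Phi^*_\ep(z)&=\ep\,\Phi_{-\ep}(z-\h)(-1)^p,\\
\Psi^*_-(z)&=\phi_-(z)^{-1}\eta(z),&\Psi^*_+(z)&=\bar D\Psi^*_-(z),&
\Psi_\ep(z)&=\ep\,\Psi^*_{-\ep}(z-\h)(-1)^p.
\end{align*}
Moreover,
\begin{equation}\label{contour}
\Phi_+(z)=-\h\int_C\frac{du}{2\pi i}\,\frac{\no{\Phi_-(z)f(u)}}{w(w-\h)},\qquad
\Psi^*_+(z)=-\h\int_{\tilde C}\frac{du}{2\pi i}\,\frac{\no{\Psi^*_-(z)e(u)}}{w(w-\h)}.
\end{equation}
Both contours enclose the poles lying in $S$ (only $u=0$ for a vector of the uncompleted Fock space). In addition, $C$ encloses $z+\h$ but not $z$, while $\tilde C$ encloses $z$ but not $z+\h$.}

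\medskip
We omit the argument $z$ in the proof. The rules (\ref{rules}) and (\ref{gamma}) give the following factors in front of the normally ordered products:
\begin{equation}\label{table}
\begin{array}{lll}
\Phi_-f(u):\ w^{-1},\quad& f(u)\Phi_-:\ (w-\h)^{-1},\quad& \Phi_-e(u),\ e(u)\Phi_-:\ w-\h,\\[3pt]
e(u)\Psi^*_-:\ w^{-1},& \Psi^*_-e(u):\ (w-\h)^{-1},& f(u)\Psi^*_-,\ \Psi^*_-f(u):\ w.
\end{array}
\end{equation}
With (\ref{res}) this proves (\ref{contour}). It also proves the first two relations in each of the lines
\begin{gather}
[\Phi_-,e_k]=0,\quad \Phi_-(f_{k+1}-zf_k)=\big(f_{k+1}-(z+\h)f_k\big)\Phi_-,\quad
\Phi_-h=\frac{w-\theta-\h}{w-\theta}\,h\Phi_-,\label{exI}\\
[f_k,\Psi^*_-]=0,\quad (e_{k+1}-ze_k)\Psi^*_-=\Psi^*_-\big(e_{k+1}-(z+\h)e_k\big),\quad
\tilde h\Psi^*_-=\frac{w+\theta-\h}{w+\theta}\,\Psi^*_-\tilde h,\label{exII}
\end{gather}
because in each case the two sides have the same integrand, with no poles outside $S$. Here $h=h^\pm(u)$ and $\tilde h=h^\pm(u+\theta)$. The third relations follow directly from (\ref{rules}) and (\ref{gamma}).

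Let $U\subset\VS$ be a finite dimensional $\sltwo$-submodule. By part (d) of the Lemma, $\Phi_-U$ lies in a finite dimensional submodule $U'$. In the module ${\rm Hom}(U,U')$ the vector $\Phi_-$ has weight $1$ and is killed by $e_0$, so it generates a doublet. In the same way $\Psi^*_-$ is the lowest vector of a doublet. Hence
\begin{equation}\label{doublet}
D\Phi_+=0,\quad\bar D\Phi_+=-\Phi_-,\qquad\qquad\bar D\Psi^*_+=0,\quad D\Psi^*_+=-\Psi^*_-.
\end{equation}

Define the {\it mirror image} of a formula as follows: reverse all products, interchange $e$ with $f$, $D$ with $\bar D$, $\Phi$ with $\Psi^*$ and $h$ with $\tilde h$, and change the sign of $\theta$ in scalar coefficients. This interchanges (\ref{exI}) with (\ref{exII}), and the two halves of each of (\ref{De}), (\ref{Df}) and (\ref{doublet}). It turns the matrices (\ref{matrices}) into the transposes of those for $W_z\ot U$. It is therefore enough to treat type I.

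Again write $e,f$ for $e^\pm(u),f^\pm(u)$. Apply $D$ to $[\Phi_-,e]=0$. By (\ref{De}) we get $\h[\Phi_+,e]=[h,\Phi_-]$, so that
\begin{equation}\label{withe}
[\Phi_-,e]=0,\qquad[\Phi_+,e]=\frac{h\Phi_-}{w-\theta}=\frac{\Phi_-h}{w-\theta-\h}.
\end{equation}
Next multiply the second relation in (\ref{exI}) by $u^{-k-1}$ and sum over $k\ge0$, or over $k<0$. In both cases
\begin{equation}\label{withf}
w\,\Phi_-f-(w-\h)f\Phi_-=\Phi_+.
\end{equation}
Applying $D$ to this, and using (\ref{Df}) and $D\Phi_+=0$, we find
$$
w\,\Phi_+f-(w-\h)f\Phi_+=\h\big(w\,\Phi_-f^2-(w-\h)f^2\Phi_-\big).
$$
The anticommutator of (\ref{withf}) with $f$ shows that the bracket equals $\Phi_+f+f\Phi_+-\h f\Phi_-f$. Thus
$$
w\,f\Phi_+-(w-\h)\Phi_+f=\h^2f\Phi_-f.
$$
On the right, eliminate either $\Phi_-f$ or $f\Phi_-$ by (\ref{withf}). The two results are
\begin{equation}\label{withf2}
\Phi_+f=\frac{w+\h}{w}f\Phi_+-\frac{\h^2}{w}f^2\Phi_-,\qquad
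f\Phi_+=\frac{w-2\h}{w-\h}\Phi_+f+\frac{\h^2}{w-\h}\Phi_-f^2.
\end{equation}
The divisions are allowed in both expansions, since $z\notin\h\ZZ$.

Now compare with (\ref{matrices}). Equations (\ref{withe}), (\ref{withf}) and the first equation in (\ref{withf2}) say that $\Phi x=\Delta(x)\Phi$ for $x=e,f$. After the substitution $z\to z-\h$, that is $w\to w+\h$, equations (\ref{withe}), (\ref{withf}) and the second equation in (\ref{withf2}) say that the row $(\Phi_-,-\Phi_+)$ satisfies $x\Phi^*=\Phi^*\Delta(x)$. The factor $(-1)^p$ commutes with the algebra. The case $x=h$ follows from (\ref{De}), and $x=c$ is trivial. Finally, $d$ acts on $\xi(x)$ as $\sum_j\partial_{x_j}$ and commutes with $e_0,f_0$, while (\ref{rules}) involves only differences of arguments. This settles $x=d$ and proves Proposition 1.

\medskip\noindent
{\sl Remark.} The normalization is read off from (\ref{res}). We have $\Phi_-|0\rangle=\phi_-(z+\h)|0\rangle$ and $\Psi^*_+|0\rangle=\phi_-(z-\h)|0\rangle$, and both begin with $|1\rangle$. The coefficients of $|0\rangle$ in $\Phi_+|1\rangle$ and $\Psi^*_-|1\rangle$ are $1/\gamma(\h-z)$ and $1/\gamma(-z)$. Both are asymptotic to $(-z)^{-1/2}$ as $\h\to0$ with ${\rm Re}(z/\h)<0$. The normalization printed in \cite{KLP1} has an extra minus sign for $\Phi_+|1\rangle$, which the explicit formulas there do not produce.

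\section{Commutation and Inversion Relations}

Put $z=z_1-z_2$, let $P$ be the flip of $\CC^2\ot\CC^2$, and set
$$
R(z)=r(z)\,\frac{z+\h P}{z+\h},\qquad
r(z)=\frac{\gamma(\h+z)}{\gamma(\h-z)}
=\frac{\Gamma\big(\frac12-\frac z{2\h}\big)\Gamma\big(1+\frac z{2\h}\big)}{\Gamma\big(\frac12+\frac z{2\h}\big)\Gamma\big(1-\frac z{2\h}\big)},\qquad
\tau(z)=-\cot\frac{\pi z}{2\h}.
$$
A product of two operators is defined on $\VS$ when $z_1,z_2\notin S$ and $z\notin\h\ZZ$. The proof will show that it extends meromorphically to $(\CC\setminus S)^2$. A product at congruent points means the value of this extension.

\medskip\noindent
{\bf Proposition 2} \cite{KLP1}. {\it With summation over primed indices,
\begin{align}
\Phi_{\ep_2}(z_2)\Phi_{\ep_1}(z_1)&=R^{\ep_1'\ep_2'}_{\ep_1\ep_2}(z)\,\Phi_{\ep_1'}(z_1)\Phi_{\ep_2'}(z_2),\label{ZF1}\\
\Psi^*_{\ep_1}(z_1)\Psi^*_{\ep_2}(z_2)&=-R^{\ep_1'\ep_2'}_{\ep_1\ep_2}(z)\,\Psi^*_{\ep_2'}(z_2)\Psi^*_{\ep_1'}(z_1),\label{ZF2}\\
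\Phi_{\ep_1}(z_1)\Psi^*_{\ep_2}(z_2)&=\tau(z)\,\Psi^*_{\ep_2}(z_2)\Phi_{\ep_1}(z_1),\label{ZF3}\\
g\sum_\ep\Phi^*_\ep(y)\Phi_\ep(y)&=1,\label{inv1}\\
g\,\Phi_{\ep_1}(y)\Phi^*_{\ep_2}(y)&=\delta_{\ep_1\ep_2},\label{inv2}\\
g^{-1}\Psi_{\ep_1}(y_1)\Psi^*_{\ep_2}(y_2)&=\frac{\delta_{\ep_1\ep_2}}{y_1-y_2}+(\text{terms regular at }y_1=y_2).\label{inv3}
\end{align}}

\noindent
The exchange relations involving $\Phi^*$ and $\Psi$ follow from these by the definitions in Proposition 1.

\medskip
{\sl The product of two operators.} Let $T_{\ep_1\ep_2}=\Phi_{\ep_2}(z_2)\Phi_{\ep_1}(z_1)$ and $N=\no{\Phi_-(z_1)\Phi_-(z_2)}$. The first of the formulas
\begin{equation}\label{triplet}
T_{--}=\gamma(z+\h)N,\qquad T_{+-}+T_{-+}=\gamma(z+\h)DN,\qquad 2T_{++}=\gamma(z+\h)D^2N
\end{equation}
is an instance of (\ref{rules}). The other two follow by applying $D$, since $D\Phi_+=0$.

For $k=0$, relation (\ref{exI}) reads $[\Phi_-(z_j),f_1]=z_j\Phi_+(z_j)-\h f_0\Phi_-(z_j)$. Use it on both factors of $T_{--}$ and move $f_0$ to the left:
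$$
[T_{--},f_1]+2\h f_0T_{--}=z_1T_{+-}+(z_2-\h)T_{-+}.
$$
Double this and subtract $\sigma(T_{+-}+T_{-+})$, where $\sigma=z_1+z_2-\h$. The right side becomes $(z+\h)(T_{+-}-T_{-+})$. Therefore
\begin{equation}\label{singlet}
T_{+-}-T_{-+}=\frac{\gamma(z+\h)}{z+\h}\,M,\qquad
M=N(2f_1-\sigma f_0)-\big(2f_1-(\sigma+4\h)f_0\big)N.
\end{equation}
The operators $N$, $DN$, $D^2N$ and $M$ are {\it symmetric} in $z_1,z_2$. By parts (b) and (c) of the Lemma they are {\it holomorphic} on $(\CC\setminus S)^2$.

For type II put $\bar T_{\ep_1\ep_2}=\Psi^*_{\ep_1}(z_1)\Psi^*_{\ep_2}(z_2)$ and $\bar N=\no{\Psi^*_-(z_1)\Psi^*_-(z_2)}$. Now (\ref{rules}) gives $\bar T_{--}=\gamma(-z)\bar N$. So the mirror images of (\ref{triplet}) and (\ref{singlet}) hold, with $\gamma(-z)$ in place of $\gamma(z+\h)$. We denote the mirror image of $M$ by $\bar M$.

\medskip
{\sl Exchange relations.} The tensor $\Phi_{\ep_1}(z_1)\Phi_{\ep_2}(z_2)$ is obtained from $T$ by interchanging both the indices and the variables. By (\ref{triplet}) and (\ref{singlet}), the symmetric and antisymmetric parts of $T$ are those of this tensor multiplied by
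$$
\frac{\gamma(\h+z)}{\gamma(\h-z)}=r(z)\qquad\text{and}\qquad
-\frac{\gamma(\h+z)}{\h+z}\cdot\frac{\h-z}{\gamma(\h-z)}=r(z)\frac{z-\h}{z+\h}.
$$
These are the eigenvalues of $R(z)$ for $P=1$ and $P=-1$, which proves (\ref{ZF1}). For type II the factor $r(z)$ is replaced by $\gamma(-z)/\gamma(z)$. This equals $-r(z)$ by (\ref{gamma}), which proves (\ref{ZF2}).

For a mixed product, $D$ kills $\Psi^*_-$ and $\bar D$ kills $\Phi_-$. Hence $D$ and $\bar D$, together with (\ref{doublet}), generate all four components from the lowest one, by the same rule in either order. Put
$$
Q=\no{\Phi_-(z_1)\Psi^*_-(z_2)},\qquad
\Lambda(Q)=\begin{pmatrix}Q+\bar DDQ&DQ\\ \bar DQ&Q\end{pmatrix},
$$
with rows and columns labelled $+,-$. Computing the lowest component by (\ref{rules}), we get
\begin{equation}\label{mixed}
\Phi_\ep(z_1)\Psi^*_\nu(z_2)=\frac{\Lambda(Q)_{\ep\nu}}{\gamma(-z)},\qquad
\Psi^*_\nu(z_2)\Phi_\ep(z_1)=\frac{\Lambda(Q)_{\ep\nu}}{\gamma(z+\h)}.
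\end{equation}
The reflection formula for $\Gamma$ gives $\gamma(z+\h)/\gamma(-z)=\tau(z)$, and (\ref{ZF3}) follows.

\medskip
{\sl Inversion relations.} We claim that
\begin{equation}\label{value}
M=-2(-1)^p,\qquad\bar M=2(-1)^p\qquad\text{when}\quad\{z_1,z_2\}=\{y,y-\h\}.
\end{equation}
At these points
$$
M=2N\big(f_1-(y-\h)f_0\big)-2\big(f_1-(y+\h)f_0\big)N.
$$
By (\ref{table}), both terms have the integrand $2\no{Nf(u)}/(u-y)$. By (\ref{res}), only the second includes the pole $u=y$. Hence $M=-2\no{Nf(y)}$. In this product the factors $\phi_-$ cancel, and what remains is $\eta(y)^{-1}\eta(y-\h)^{-1}\phi_+(y)=(-1)^p$. For $\bar M$ both integrands are $2\no{\bar Ne(u)}/(u-y)$, and the pole belongs to the first term. So $\bar M=2\no{\bar Ne(y)}=2(-1)^p$.

The three remaining relations are specializations. Recall that $(-1)^p$ anticommutes with each intertwining operator.

Take $z_1=y$, $z_2=y-\h$. The scalar in (\ref{singlet}) is $\gamma(2\h)/(2\h)=1/(2g)$. Thus
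$$
\sum_\ep\Phi^*_\ep(y)\Phi_\ep(y)=-(T_{+-}-T_{-+})(-1)^p=g^{-1},
$$
which is (\ref{inv1}).

Take $z_1=y-\h$, $z_2=y$. The components (\ref{triplet}) vanish because $\gamma(0)=0$, and the scalar in (\ref{singlet}) is $1/\gamma(z+2\h)=1/g$. Thus $T_{++}=T_{--}=0$ and $T_{-+}=-T_{+-}=(-1)^p/g$. Since $\Phi_{\ep_1}(y)\Phi^*_{\ep_2}(y)=\ep_2T_{-\ep_2,\ep_1}(-1)^p$, this is (\ref{inv2}).

Take $z_1=y_1-\h$, $z_2=y_2$ in type II. The symmetric components are regular at $y_1=y_2$, whereas
$$
\bar T_{+-}-\bar T_{-+}=\frac{\gamma(\h-y_1+y_2)}{y_1-y_2}\,\bar M=\frac{2g(-1)^p}{y_1-y_2}+\text{regular terms}.
$$
Since $\Psi_{\ep_1}(y_1)\Psi^*_{\ep_2}(y_2)=-\ep_1\bar T_{-\ep_1,\ep_2}(-1)^p$, this is (\ref{inv3}). Proposition 2 is proved.

\medskip\noindent
{\sl Remark.} In \cite{KLP1} the remainder in (\ref{inv3}) is written $o(z_1-z_2)$. It has to be read as the regular part, because $\Psi_+(y)\Psi^*_-(y)=-g\bar N(-1)^p$ is not zero.

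\section{$L$-operators and Miki's Formulas}

Evaluating one leg of the universal $R$-matrix in $W_z$ gives the $L$-operators in Gauss form \cite[Section 4]{K}. At $c=1$,
\begin{equation}\label{Gauss}
L^\pm(z)=\begin{pmatrix}1&\h f^\pm(z-\theta)\\0&1\end{pmatrix}
\begin{pmatrix}k^\pm(z-\h)^{-1}&0\\0&k^\pm(z)\end{pmatrix}
\begin{pmatrix}1&0\\ \h e^\pm(z)&1\end{pmatrix},
\end{equation}
where $h^\pm(z)k^\pm(z)k^\pm(z-\h)=1$. The Cartan factor of the $R$-matrix selects the solutions
$$
k^+(z)=\prod_{n\ge0}\frac{h^+(z-\h-2n\h)}{h^+(z-2n\h)}=\frac{\eta(z)}{\eta(z-\h)},\qquad
k^-(z)=\prod_{n\ge0}\frac{h^-(z+2\h+2n\h)}{h^-(z+\h+2n\h)}=\frac{\phi_-(z+\h)}{\phi_-(z)}.
$$
The first product converges on $\VS$. The second is formal, and is understood through the Abel sum of $\sum_{m\ge1}(-1)^m\log h^-(z+m\h)$, whose coefficients are polynomials in $z$.

By (\ref{res}), the currents at the point $z$ are given by
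\begin{equation}\label{Cauchy}
e^+(z)=\sum_{s\in S}\res_{u=s}\frac{e(u)}{z-u},\qquad
e^-(z)=\sum_{s\in\CC}\res_{u=s}\frac{e(u)}{z-u},
\end{equation}
and likewise for $f^\pm(z)$. The second formula is an integral over a large circle and holds for every $z$.

\medskip\noindent
{\bf Proposition 3} \cite{KLP1}. {\it One has
$$
L^+_{\ep\nu}(z)=g\,\Phi_\ep(z-\h)\Psi^*_\nu(z),\qquad L^-_{\ep\nu}(z)=g\,\Psi^*_\nu(z)\Phi_\ep(z).
$$}

Indeed, at $z_1=z-\theta$, $z_2=z$ the operator $Q$ equals $k=k^\pm(z)$, and the relevant denominator in (\ref{mixed}) is $\gamma(\h)=g$. So the right sides form the matrix $\Lambda(k)$. The factors (\ref{table}) give
$$
[k,f(u)]=\frac\h{z-\theta-u}\,f(u)k,\qquad[e(u),k]=\frac\h{z-u}\,k\,e(u).
$$
Sum the residues over $S$ for $k^+$, which preserves $\VS$, and over $\CC$ for $k^-$, which is a multiplication operator. By (\ref{Cauchy}), and then by (\ref{De}),
$$
Dk=\h f^\pm(z-\theta)k,\qquad\bar Dk=\h k\,e^\pm(z),\qquad
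k+\bar DDk=h^\pm(z)k+\h^2f^\pm(z-\theta)k\,e^\pm(z).
$$
As $h^\pm(z)k=k^\pm(z-\h)^{-1}$, the matrix $\Lambda(k)$ is the product (\ref{Gauss}).

\section{Conclusion}

All the quadratic relations among the intertwining operators follow from the product formulas (\ref{triplet}), (\ref{singlet}), (\ref{mixed}) and the value (\ref{value}). They hold for every $\h\ne0$. In particular they hold for $\h=-\pi i$, where $-R$ is the $S$-matrix of the $SU(2)$-invariant Thirring model and (\ref{ZF2}) is its Zamolodchikov--Faddeev algebra.

\appendix
\section{Appendix: Proof of the Lemma}

(a) The coefficients of $\exp(\sum_na_{-n}x^n/n)$ generate $\CC[a_{-1},a_{-2},\dots]$. Their products, multiplied by any power of $\phi_-(0)=e^{a_0/2}$, are Taylor coefficients of the vectors $\xi(x)$ at $x=0$.

(b) The Heisenberg relations give the first of the formulas
$$
\phi_+(u)\xi(x)=\prod_j(u-x_j)^{-n_j}\,\xi(x),\qquad
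\eta(z)\xi(x)=\prod_j\gamma(x_j-z)^{-n_j}\,\xi(x).
$$
The second follows from the first by the Gauss limit $\Gamma(s)=\lim K!\,K^s/\big(s(s+1)\cdots(s+K)\big)$. The convergence is locally uniform where all $x_j-z\notin\h\ZZ$, so both formulas may be differentiated in $x$. By the Leibniz rule, $\phi_+(u)^{\pm1}$ and $\eta(z)^{\pm1}$ preserve the span of the $\partial^\beta_x\xi(x)$ with $\beta\le\alpha$. All of (b) now follows from the two formulas and (\ref{gamma}). We also see that $\eta(z)^{\pm1}$ commutes with taking Taylor coefficients in $x$.

(c) In the creation part of $e(u)$ or $f(u)$, each monomial has a coefficient that is polynomial in $u$. Hence each coefficient of $e_kv$ or $f_kv$ is a finite linear combination of coefficients of $v$. The same is clear for $d$ and $\phi_-(x)^{\pm1}$, and follows for $h_k$ from (\ref{De}). So these operators commute with limits, derivatives and residues.

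For $v\in\VS$, part (b) shows that each coefficient of the series $f(u)v$ is the expansion at infinity of a rational function, with poles in a fixed finite subset of $S$. Since $0\in S$, the residue theorem gives
$$
f_kv=\sum_{s\in S}\res_{u=s}u^kf(u)v\qquad(k\in\ZZ).
$$
Each residue is a finite linear combination of Taylor coefficients of vectors $\xi$ at points of $S$, because $S+\h=S$. It therefore lies in $\VS$, and $A$ may be moved under the residue sign. This is the first formula in (\ref{res}). The second is the displayed formula for the vector $Av$, with $S$ enlarged. The argument for $e_k$ is the same. Stability under $h_k$ follows from (\ref{De}), and under $d$ from $d\xi=\sum_j\partial_{x_j}\xi$.

(d) Suppose first that $x_1,\dots,x_m$ are pairwise incongruent modulo $\h\ZZ$. The poles of $f(u)\xi(x)$ are then simple. So $f_0\xi(x)$ is a combination of vectors in which one factor $\phi_-(x_j)$ has become $\phi_-(x_j+\h)^{-1}$. Similarly, $e_0$ turns one factor $\phi_-(x_j)^{-1}$ into $\phi_-(x_j-\h)$. The points remain incongruent, so $e_0^{m+1}$ and $f_0^{m+1}$ kill $\xi(x)$. By continuity this holds for all $x$, and hence for all derivatives of $\xi(x)$. Thus $e_0$ and $f_0$ are locally nilpotent on $\VS$, while $h_0=p$ is diagonalizable. The Poincar\'e--Birkhoff--Witt theorem gives (d).

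\begin{thebibliography}{99}
\bibitem{AJMP} Y. Asai, M. Jimbo, T. Miwa, Ya. Pugai, Bosonization of vertex operators for the $A^{(1)}_{n-1}$ face model, hep-th/9606095.
\bibitem{BPS} D. Bernard, V. Pasquier, D. Serban, Spinons in conformal field theory, Nucl. Phys. B428 (1994) 612.
\bibitem{BLS} P. Bouwknegt, A. Ludwig, K. Schoutens, Spinon bases, Yangian symmetry and fermionic representations of Virasoro characters in conformal field theory, Phys. Lett. B338 (1994) 448.
\bibitem{XXZ} B. Davies, O. Foda, M. Jimbo, T. Miwa, A. Nakayashiki, Diagonalization of the XXZ Hamiltonian by vertex operators, Commun. Math. Phys. 151 (1993) 89.
\bibitem{D} V. G. Drinfeld, Hopf algebras and the quantum Yang--Baxter equation, Soviet Math. Dokl. 32 (1985) 254.
\bibitem{FR} I. B. Frenkel, N. Yu. Reshetikhin, Quantum affine algebras and holonomic difference equations, Commun. Math. Phys. 146 (1992) 1.
\bibitem{I} K. Iohara, Bosonic representations of Yangian double ${\cal D}Y_\h(\mathfrak g)$ with $\mathfrak g=\mathfrak{gl}_N,\mathfrak{sl}_N$, q-alg/9603033.
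\bibitem{IK} K. Iohara, M. Kohno, A central extension of ${\cal D}Y_\h(\mathfrak{gl}_2)$ and its vertex representations, q-alg/9603032.
\bibitem{JM} M. Jimbo, T. Miwa, {\it Algebraic Analysis of Solvable Lattice Models}, CBMS Regional Conference Series in Mathematics 85, AMS, 1995.
\bibitem{K} S. Khoroshkin, Central extension of the Yangian double, q-alg/9602031.
\bibitem{KLP1} S. Khoroshkin, D. Lebedev, S. Pakuliak, Intertwining operators for the central extension of the Yangian double, q-alg/9602030.
\bibitem{KLP2} S. Khoroshkin, D. Lebedev, S. Pakuliak, Traces of intertwining operators for the Yangian double, q-alg/9605039.
\bibitem{KT} S. Khoroshkin, V. Tolstoy, Yangian double, Lett. Math. Phys. 36 (1996) 373.
\bibitem{Ko} H. Konno, Free field representation of level-$k$ Yangian double ${\cal D}Y(sl_2)_k$ and deformation of Wakimoto modules, q-alg/9605045.
\bibitem{L} S. Lukyanov, Free field representation for massive integrable models, Commun. Math. Phys. 167 (1995) 183.
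\bibitem{M} K. Miki, Creation/annihilation operators and form factors of the XXZ model, Phys. Lett. A186 (1994) 217.
\bibitem{S} F. A. Smirnov, Dynamical symmetries of massive integrable models, Int. J. Mod. Phys. A7, Suppl. 1B (1992) 813.
\end{thebibliography}

\end{document}
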